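\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\Sm}{\mathcal S}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mean}[1]{\bigl\langle #1\bigr\rangle}

\title[Malmquist's theorem with iterated exponential coefficients]
{Malmquist's theorem with iterated exponential coefficients, and its failure for Liouvillian coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

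\begin{document}

\begin{abstract}
Let $K$ be a differential field generated by $z$ and finitely many zero-free entire functions; any tower of exponentials of entire functions is an example. We prove that every meromorphic solution of a non-Riccati equation $f'=R(f)$, $R\in K(w)$, is a rational function of $z$ and of roots of the generators. No assumption is made on the growth of the solution or of the coefficients. The proof rests on a determinant inequality in Nevanlinna theory, which controls the non-archimedean convergence of the branched solutions. We then show that the theorem breaks down for Liouvillian coefficients: there is an Abel equation with an entire solution transcendental over the differential field of its coefficients. A related construction gives an entire function $\varphi$ for which $\Gamma e^{\varphi}$ satisfies an algebraic differential equation. This disproves a conjecture of Bank.
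\end{abstract}

\maketitle

\section{Introduction}

An equation
\begin{equation}\label{eq:main}
f'=R(f),\qquad R\in K(w),
\end{equation}
over the field $K=\C(z)$ can have a transcendental meromorphic solution only if it is a Riccati equation. This is Malmquist's theorem~\cite{Malmquist}. Its extensions to transcendental coefficients, which follow Yosida's method~\cite{Yosida}, concern \emph{admissible} solutions, those growing faster than the coefficients; see \cite{Eremenko,Laine}. They say nothing about a solution such as $e^{-z/2}$ of $f'=-\frac12e^zf^3$.

Gundersen and Laine~\cite{GL}, \cite[Question~6.2]{Gundersen} asked whether, for $K=\C(e^z)$, every meromorphic solution of a non-Riccati equation is rational in some $e^{z/q}$. Zhong, Meng and Yuan~\cite{ZMY} recently proved this by means of Guillot's theorem on vector fields~\cite{Guillot}. That theorem is confined to surfaces, so it leaves room for only one exponential. The underlying problem is more general: for which differential fields $K$ of meromorphic functions must every meromorphic solution of a non-Riccati equation be algebraic over $K$? We prove that this holds for fields built from any number of exponentials, nested to any depth, and that it fails for Liouvillian fields.

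All meromorphic functions below are defined on the whole plane. As in \cite{ZMY}, $R$ is of \emph{Riccati type} if it is a polynomial of degree at most two in $w$. By an \emph{exponential field} we mean a field
\[
K=\C(z,e^{g_1},\dots,e^{g_m}),\qquad g_1,\dots,g_m\ \text{entire},
\]
that is closed under differentiation. Put $K_q=\C(z,e^{g_1/q},\dots,e^{g_m/q})$.

\begin{theorem}\label{thm:main}
Let $K$ be an exponential field, and let $R\in K(w)$ not be of Riccati type. Then every meromorphic solution of \eqref{eq:main} belongs to $K_q$ for some $q\ge1$.
\end{theorem}

Let $\mathscr E$ be the smallest field of meromorphic functions that contains $\C(z)$ and contains $e^g$ whenever it contains the entire function $g$. It includes $e^{e^z}$, $\tan(\sin z^2)$ and $\exp(\sin\pi z^2/\sin\pi z)$. Finitely many elements of $\mathscr E$ lie in a tower with $g_i\in\C(z,e^{g_1},\dots,e^{g_{i-1}})$, and such a tower is an exponential field. This gives the following.

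\begin{corollary}
If $R\in\mathscr E(w)$ is not of Riccati type, then every meromorphic solution of \eqref{eq:main} belongs to $\mathscr E$.
\end{corollary}

One might expect the same for every finitely generated differential field of meromorphic functions. In fact a single exponential of an integral destroys the conclusion. Write $E(z)=e^{2\pi iz}$ and
\begin{equation}\label{eq:a}
a(z)=\frac{2\pi i\,(E(z^6)-1)}{z^2(E(z^2)-1)(E(z^3)-1)}.
\end{equation}

\begin{theorem}\label{thm:counter}
The equation $b'=ab$ has a nonzero entire solution $b$. The Abel equation
\begin{equation}\label{eq:abel}
f'=\Bigl(\frac a2-\pi i\Bigr)f-\frac{\pi i}{b}\,f^3
\end{equation}
has an entire solution that is transcendental over the differential field $\C(z,E(z^2),E(z^3),E(z^6),b)$.
\end{theorem}

The reason is that $a$ detects the integers without involving $E(z)$. A similar device detects their sign. Bank~\cite{Bank} asked whether H\"older's theorem on the Gamma function is forced by its zeros and poles alone. He conjectured that $\Gamma e^{\varphi}$ satisfies no algebraic differential equation, whatever the entire function $\varphi$, and proved this when $\varphi$ or $\varphi'$ has finitely many zeros. See Huang and Ng~\cite{HN} for the conjecture and for later work on it.

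\begin{theorem}\label{thm:bank}
There is an entire function $\varphi$ such that the logarithmic derivative of $\Gamma e^{\varphi}$ belongs to $\mathscr E$. In particular, $\Gamma e^\varphi$ satisfies an algebraic differential equation with constant coefficients.
\end{theorem}

The proof of Theorem~\ref{thm:main} removes the fastest exponentials from the equation and then proceeds by induction. These exponentials give $K$ a family of absolute values with a product formula (Section~\ref{sec:small}). A meromorphic solution bounds certain determinants over $K$ (Section~\ref{sec:det}). The bounds force the formal \emph{branched} solutions to converge on the unit disc at almost every absolute value (Section~\ref{sec:branch}). From this we obtain a rational function of $f$ that grows more slowly than the fastest exponentials (Section~\ref{sec:descent}). The two constructions, in Sections~\ref{sec:sharp} and~\ref{sec:gamma}, can be read independently.

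Several tools are adapted from earlier work. Lemma~\ref{lem:cartan} is Cartan's Wronskian argument with Steinmetz's device for small coefficients~\cite{Steinmetz}. The count in Proposition~\ref{prop:det} is a module version of the Chow weight computations of Evertse and Ferretti~\cite{EF}. The auxiliary function in Lemma~\ref{lem:hsmall} is in the spirit of the gcd estimates of \cite{CZ,LW}. For exponential polynomials, statements like Proposition~\ref{prop:alg} go back to Ritt and were developed by Guo, Sun and Wang~\cite{GSW}. We do not treat equations of higher degree in $f'$, or coefficients such as Airy or elliptic functions.

\section{Small functions and absolute values}\label{sec:small}

\subsection{Growth along an ultrafilter}

Fix a positive function $T(r)$ with $\log r=o(T(r))$. Fix also an ultrafilter on $[1,\infty)$ containing the complement of every set of finite measure. Limits in $r$, and the symbols $O(T)$ and $o(T)$, will refer to this ultrafilter.

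Call a meromorphic function $F$ \emph{moderate} if $T(r,F)=O(T)$, and \emph{small} if $T(r,F)=o(T)$. Call it \emph{almost entire} if it is moderate and $N(r,F)=o(T)$. The lemma on the logarithmic derivative gives
\begin{equation}\label{eq:ldl}
m(r,F^{(j)}/F)=o(T)\qquad(F\ne0\text{ moderate}).
\end{equation}
The moderate functions and the small functions form differential fields, each algebraically closed in the field of all meromorphic functions. We denote the second by $\Sm$. The almost entire functions form a differential ring containing $\Sm$.

For a real function $\psi$ dominated by a finite sum of terms $|\log|F||$, with $F\neq0$ moderate, put
\[
\mean{\psi}=\lim_r\frac1{2\pi T(r)}\int_0^{2\pi}\psi(re^{i\theta})\,d\theta .
\]
By Jensen's formula, $\mean{\log|F|}\ge0$ when $F\neq0$ is almost entire.

Riccati type is invariant under fractional linear changes of $w$ with coefficients in a differential field. If $R$ is not of Riccati type, replacing $w$ by $1/(w-c)$ for a general $c\in\C$ brings it to the form
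\begin{equation}\label{eq:normal}
R=U/V,\qquad U,V\text{ coprime},\qquad \deg U-2=\deg V=d\ge1.
\end{equation}

\begin{lemma}[Yosida's argument]\label{lem:yosida}
Let $f$ solve a non-Riccati equation \eqref{eq:main}. If the coefficients are moderate, then $f$ is moderate. If they are small, then $f$ is small.
\end{lemma}

\begin{proof}
Assume \eqref{eq:normal}, and let $T_0$ be the sum of the characteristics of the coefficients. The Valiron--Mohon'ko theorem \cite[Section~2.2]{Laine} gives, outside a set of finite measure,
\begin{align*}
(d+2)T(r,f)&\le T(r,f')+O(T_0+1)\\
&\le2T(r,f)+O(T_0+\log^+T(r,f)+\log r).\qedhere
\end{align*}
\end{proof}

\subsection{The product formula}

In the rest of this section, and in Sections~\ref{sec:det} and~\ref{sec:descent}, we assume:
\begin{quote}
(H) $k$ is a differential field with $\C\subset k\subset\Sm$. The functions $u_1,\dots,u_n$, $n\ge1$, are entire, zero-free and moderate, and $u_i'/u_i\in k$. No monomial $u^\alpha$ with $\alpha\in\Z^n\setminus\{0\}$ is small.
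\end{quote}
Put $B=k[u_1^{\pm1},\dots,u_n^{\pm1}]$ and $K=k(u)$. The elements of $B$ are almost entire.

\begin{lemma}\label{lem:borel}
The $u_i$ are algebraically independent over $\Sm$. No irreducible $P\in B$ divides $P'$.
\end{lemma}

\begin{proof}
Take a shortest relation $\sum c_\alpha u^\alpha=0$ over $\Sm$, with one term equal to $1$. Its derivative is a shorter relation, so every term is constant. Then some $u^\alpha$ with $\alpha\neq0$ is small, contrary to (H).

Next normalize $P$ to have constant term $1$. If $P'=cP$ with $c\in B$, comparison of Newton polytopes gives $c\in k$, and comparison of constant terms gives $c=0$. Again every term is constant, which is impossible.
\end{proof}

Each unit vector $\xi\in\R^n$ defines a non-archimedean absolute value on $K$ by
\[
\log\Bigl|\sum c_\alpha u^\alpha\Bigr|_\xi=\max\{\alpha\cdot\xi:c_\alpha\ne0\}.
\]
It satisfies $|p'|_\xi\le|p|_\xi$ for $p\in K$. We use the same formula for all $\xi\in\R^n$.

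Put $\xi(z)=(\log|u_1(z)|,\dots,\log|u_n(z)|)$. By the Riesz representation theorem, there is a finite measure $\mu$ on the unit sphere with $\mean{\phi(\xi(z))}=\int\phi\,d\mu$ for every continuous positively homogeneous $\phi$. For $\alpha\in\Z^n\setminus\{0\}$,
\[
\int\alpha\cdot\xi\,d\mu=0,\qquad \int|\alpha\cdot\xi|\,d\mu=2\lim_r\frac{T(r,u^\alpha)}{T(r)}>0 .
\]
Hence $d(p)=\int\log|p|_\xi\,d\mu$ vanishes on the units of $B$ and is positive on its other nonzero elements. For irreducible $P\in B$, taken up to units, define $\log|p|_P=-d(P)\ord_Pp$. Then
\begin{equation}\label{eq:product}
\int\log|p|_\xi\,d\mu+\sum_P\log|p|_P=0\qquad(p\in K^*).
\end{equation}

\begin{lemma}\label{lem:constant}
If $p\in K$ satisfies $|p|_P\le1$ for all $P$ and $|p|_\xi\le1$ for $\mu$-almost all $\xi$, then $p\in k$.
\end{lemma}

\begin{proof}
Let $p\neq0$. Then $p\in B$ and $d(p)\le0$, so $p=cu^\alpha$ with $c\in k$. Since $\alpha\cdot\xi\le0$ almost everywhere, $\alpha=0$.
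\end{proof}

\section{A determinant inequality}\label{sec:det}

\subsection{Wronskians and weights}

\begin{lemma}\label{lem:cartan}
Let $\BB_1,\dots,\BB_l$ be bases of one finite-dimensional $k$-space of almost entire functions. Then
\[
\Bigl\langle\min_j\sum_{F\in\BB_j}\log|F|\Bigr\rangle\ge0 .
\]
\end{lemma}

\begin{proof}
Let $s$ be the dimension. Consider the coefficients that express the $\BB_j$ in terms of $\BB_1$, and let $Y_t\subset k$ be the $\C$-span of the products of at most $t$ of them. The dimension $\delta_t$ of $Y_t$ grows polynomially, so $\liminf\delta_{t+1}/\delta_t=1$.

The $\C$-space spanned by $Y_{t+1}\BB_1$ has dimension $s\delta_{t+1}$. Its Wronskian $W$ is nonzero and almost entire, and is independent of the basis up to a constant factor. For each $j$, choose a basis consisting of $s\delta_t$ products from $Y_t\BB_j$ and of further products from $Y_{t+1}\BB_1$. By \eqref{eq:ldl},
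\[
\log|W|\le\delta_t\sum_{F\in\BB_j}\log|F|+s(\delta_{t+1}-\delta_t)\max_{F\in\BB_1}\log|F|+\eta_j,
\]
where $\eta_j\ge0$ and $\mean{\eta_j}=0$. Take the minimum over $j$, use $\mean{\log|W|}\ge0$, and divide by $\delta_t$. Now let $t\to\infty$ along a sequence with $\delta_{t+1}/\delta_t\to1$.
\end{proof}

\begin{proposition}\label{prop:det}
Let $F_1,\dots,F_m$ be nonzero almost entire functions, and suppose that $F_1,\dots,F_s$ is a basis of their span over $K$. Let $I$ run over the index sets of the bases contained in $\{F_1,\dots,F_m\}$. Let $p_I\in K^*$ be the determinant of $(F_i)_{i\in I}$ with respect to $F_1,\dots,F_s$, and put $\psi_I=\sum_{i\in I}\log|F_i|$. Then
\begin{align}
\sum_P\log\max_I|p_I|_P&\le\sum_{i=1}^s\mean{\log|F_i|},\label{eq:detP}\\
\int\log\max_I|p_I|_\xi\,d\mu&\le\mean{\max_I\psi_I}.\label{eq:detxi}
\end{align}
\end{proposition}

\begin{proof}
One of the $p_I$ equals $1$, so both inequalities follow from
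\begin{equation}\label{eq:det}
\sum_P\log\max_I|p_I|_P+\mean{\max_I(\log|p_I|_{\xi(z)}-\psi_I)}\le0 .
\end{equation}
By \eqref{eq:product}, the left side is unchanged if all $p_I$ are multiplied by one element of $K^*$. Introduce a variable $x_0$, and put $x_i=x_0u_i$ and $S=k[x_0,\dots,x_n]$. We may assume that the $p_I$ are the dehomogenizations of forms $\tilde p_I\in S$ of a common degree, without a common factor. The first term of \eqref{eq:det} then vanishes.

Let $W=\sum_iSF_i$, a graded module with the $F_i$ in degree zero. Setting $x_0=1$ identifies its part $W_M$ of degree $M$ with a $k$-space of almost entire functions. Put $\sigma_M=\dim S_M\sim M^n/n!$.

Fix $I$. The submodule $W_I=\bigoplus_{i\in I}SF_i$ is free, and $W/W_I$ is torsion. At a prime $\mathfrak p$ of height one, the localization of $W$ has a basis $(F_i)_{i\in J}$. Then $\tilde p_J$ is a unit at $\mathfrak p$, because the forms have no common factor. So the length of $W/W_I$ at $\mathfrak p$ is $\ord_{\mathfrak p}\tilde p_I$.

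Choose a graded filtration of $W/W_I$ whose quotients are shifts of rings $S/\mathfrak p$ with $\mathfrak p$ prime, and choose a homogeneous generator $G\in W$ for each quotient. The primes of height one that occur are the irreducible factors of $\tilde p_I$, with their multiplicities.

Let $\beta\in\Z^{n+1}$ be a vertex of the Newton polytope of $\tilde p_I$. For a suitable monomial order it is the leading exponent of $\tilde p_I$. Hence it is the sum of the leading exponents $\beta_{\mathfrak p}$ of the irreducible factors. For such a factor, the monomials not divisible by $x^{\beta_{\mathfrak p}}$ form a basis of $S/\mathfrak p$. For a prime of greater height take any monomial basis; it has $O(M^{n-2})$ elements in degree $M$. We obtain a basis $\BB(I,\beta)$ of $W_M$. It consists of all $x^\alpha F_i$ with $i\in I$ and $|\alpha|=M$, together with $O(M^{n-1})$ elements $x^\alpha G$.

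We add up the exponents $\alpha$ in this basis. The exponents of all monomials of a given degree add up to a multiple of $\mathbf1=(1,\dots,1)$. In degree $M-O(1)$, those of the monomials divisible by $x^{\beta_{\mathfrak p}}$ add up to a multiple of $\mathbf 1$ plus $\sigma_M\beta_{\mathfrak p}+O(M^{n-1})$. The total is therefore
\[
c_M\mathbf1-\sigma_M\beta+O(M^{n-1}).
\]
The sum of its coordinates is $M\dim W_M+O(M^{n-1})$, and $|\beta|$ is the common degree of the forms. So $c_M$ can be chosen independently of $I$ and $\beta$. Consequently
\[
\sum_{F\in\BB(I,\beta)}\log|F|\le c_M\log|u_1\cdots u_n|+\sigma_M\bigl(\psi_I-\beta\cdot(0,\xi(z))\bigr)+O(M^{n-1})\Psi,
\]
where $\Psi=|\xi(z)|+\sum_G|\log|G||$ does not depend on $M$.

The maximum of $\beta\cdot(0,\xi)$ over the vertices is $\log|p_I|_\xi$, and $\mean{\log|u_1\cdots u_n|}=0$. Apply Lemma~\ref{lem:cartan} to the bases $\BB(I,\beta)$, divide by $\sigma_M$, and let $M\to\infty$. This gives \eqref{eq:det}.
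\end{proof}

\subsection{Algebraic functions}

Write $u^{1/q}$ for a choice of entire $q$th roots of the $u_i$.

\begin{proposition}\label{prop:alg}
If a meromorphic function $f$ is algebraic over $K$, then $K(u^{1/q},f)=k'(u^{1/q})$ for some $q$ and some finite extension $k'\subset\Sm$ of $k$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the ring of almost entire elements of $K(f)$. It contains every element integral over $B$, and hence a basis of $K(f)$ over $K$. Fix $P$, with valuation ring $O_P$. Apply \eqref{eq:detP} to finite subsets of $\Lambda$ containing this basis. The lattices they generate over $O_P$ have bounded index over the lattice of the basis. So $O_P\Lambda$ is a finite free $O_P$-algebra, and it is stable under differentiation.

Take a basis $(v_i)$ of this algebra, and write $v_i'=\sum c_{ij}v_j$ with $c_{ij}\in O_P$. Its discriminant $\delta$ satisfies $\delta'/\delta=2\sum c_{ii}\in O_P$. Since $P'$ is a unit of $O_P$ by Lemma~\ref{lem:borel}, this forces $\ord_P\delta=0$. Thus $K(f)$ is unramified at every $P$.

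By purity of the branch locus, $K(f)$ defines a finite \'etale cover of the torus $\operatorname{Spec}B$. Over $\bar k$, every connected cover of this kind is dominated by a map $u\mapsto u^q$. Hence $K(u^{1/q},f)$ is isomorphic to a field between $k(u^{1/q})$ and $\bar k(u^{1/q})$. By Galois theory it equals $k'(u^{1/q})$ with $k'/k$ finite. The elements of $k'$ are meromorphic and algebraic over $k$, hence small.
\end{proof}

\section{Branched solutions and their traces}\label{sec:branch}

This section is algebraic. Here $K$ is any differential field containing the constants $\C$, and $R\in K(w)$ has the form \eqref{eq:normal}. We write $D$ for the derivation of $L=K(w)$ with $Dw=R$.

\subsection{The polar ring}

Let $\Sigma\subset\bar K$ be the set of roots of $V$, and let $\ell_p-1$ be the multiplicity of $p\in\Sigma$. Put
\[
Q=\prod_{p\in\Sigma}(w-p)^{\ell_p},\qquad \ell=\deg Q,\qquad A_j=\{F/Q^j:F\in K[w],\ \deg F\le j\ell\}.
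\]
The union $A$ of the $A_j$ is the ring of functions on $\PP^1_K$ with no pole outside $\Sigma$.

The derivation $D$ is regular outside $\Sigma$, including at infinity. At $p$ it raises the order of a pole by exactly $\ell_p$. Hence $DA_j\subset A_{j+1}$, and for $j\ge1$ it induces a $K$-linear isomorphism
\begin{equation}\label{eq:graded}
A_j/A_{j-1}\longrightarrow A_{j+1}/A_j
\end{equation}
of spaces of dimension $\ell$.

On Puiseux series in $\tau$ over $\bar K$, consider the derivation $\DD=D_K+\partial_\tau$, where $D_K$ acts on the coefficients. For $p\in\Sigma$, the equation $\DD y=R(y)$ has exactly $\ell_p$ solutions
\[
y=p+c_1t+c_2t^2+\cdots,\qquad t=\tau^{1/\ell_p}.
\]
Indeed, write it as $(y-p)^{\ell_p-1}\DD y=R_p(y)$, with $R_p(p)\ne0,\infty$. The constant term gives $c_1^{\ell_p}=\ell_pR_p(p)$. The coefficient of $t^{j-1}$ then determines $c_j$, which occurs there with the factor $c_1^{\ell_p-1}(j+\ell_p-1)/\ell_p$. These solutions differ by substitutions $t\mapsto\zeta t$ with $\zeta^{\ell_p}=1$.

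From now on $y$ runs over all $\ell$ of these series. Each gives a differential embedding $F\mapsto F(y)$ of $L$. By Galois invariance,
\[
\Tr F=\sum_yF(y)\in K((\tau)).
\]
This trace is $K$-linear and satisfies $\Tr DF=\DD\Tr F$.

Inverting $y$ expresses $\tau$ as a power series in $w-p$ that depends only on $p$. Add the principal parts of $1/\tau$ at the points of $\Sigma$, and adjust the additive constant. This gives a unique $h\in A_1$ such that
\begin{equation}\label{eq:h}
h(y)=\tau^{-1}+O(1)\ \text{ for all }y,\qquad \Tr h\ \text{has constant term }0 .
\end{equation}

We also use the ring automorphism $\Theta=\exp(\tau D_K)$, which satisfies $\Theta\DD=\partial_\tau\Theta$. For $\Tr^*=\Theta\Tr$ we have
\begin{equation}\label{eq:trstar}
\Tr^*DF=\partial_\tau\Tr^*F,\qquad \Tr^*(cF)=\Theta(c)\Tr^*F\quad(c\in K).
\end{equation}

\subsection{Convergence}

Let $|\cdot|$ be a nontrivial non-archimedean absolute value on $K$, trivial on $\C$, with valuation ring $O$. We consider two types.
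\begin{itemize}
\item[I.] $|Dc|\le|c|$ for all $c\in K$.
\item[II.] The valuation is discrete, $DO\subset O$, and $D\pi$ is a unit for a uniformizer $\pi$.
\end{itemize}

Fix a basis $1,a_1,\dots,a_\ell$ of $A_1$ with $a_1=bh$, $b\in K^*$. By \eqref{eq:graded}, the set $\BB_M=\{1\}\cup\{D^ja_i:j<M\}$ is a basis of $A_M$. Give $D^ja_i$ the weight $j+1$. Let $X_M\subset A_M$ be the finite set of products of elements $D^ja_i$ of total weight at most $M$, including the empty product $1$. In type~I we allow at most two factors, and in type~II any number. Let $\Delta_M\ge1$ be the largest absolute value of the determinant of $\ell M+1$ elements of $X_M$ with respect to $\BB_M$.

\begin{proposition}\label{prop:local}
Suppose that
\begin{equation}\label{eq:growth}
\liminf_{M\to\infty}M^{-1}\log\Delta_M<\infty .
\end{equation}
Then $\Tr h^j\in O((\tau))$ for every $j\ge1$.
\end{proposition}

We assume \eqref{eq:growth} for the rest of the section. Let $\Lambda$ be the $O$-span of $\bigcup X_M$. It is stable under $D$.

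\begin{lemma}\label{lem:polar}
Let $\varepsilon>0$ in type~I, and $\varepsilon=0$ in type~II. There is a constant $C$ such that, for all $M$ and all $F\in\Lambda\cap A_M$, the coefficients of the negative powers of $\tau$ in $\Tr^*F$ have absolute value at most $Ce^{\varepsilon M}$.
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_\ell\in\Lambda\cap A_j$, and let $\delta$ be their determinant in $A_j/A_{j-1}$ with respect to the $D^{j-1}a_i$. They lie in the $O$-span of $X_{M_0}$ for some $M_0\ge j$. In $\BB_M$, replace $D^{j-1+l}a_i$ by $D^lH_i$ for $0\le l\le M-M_0$. The new system lies in the $O$-span of $X_M$. By \eqref{eq:graded}, its determinant is $\delta^{M-M_0+1}$. So \eqref{eq:growth} bounds $|\delta|$ independently of $j$ and of the $H_i$.

Let $\delta_j$ be the supremum of $|\delta|$ at level $j$. By \eqref{eq:graded} the sequence $\delta_j$ is nondecreasing, so it converges. We can therefore choose at each level a system $(H_{ji})_i$ with $|\delta|\ge e^{-\varepsilon}\delta_j$, in such a way that $H_{j+1,i}=DH_{ji}$ for all large $j$. In type~II the choice $\varepsilon=0$ is possible because the valuation is discrete.

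By Cramer's rule, an element of $\Lambda\cap A_j$ is congruent modulo $A_{j-1}$ to a combination of the $H_{ji}$ with coefficients of absolute value at most $e^\varepsilon$. Descending from level $M$, we obtain
\[
F=c_0+\sum_{j\le M}\sum_ic_{ji}H_{ji},\qquad c_0\in K,\quad|c_{ji}|\le e^{\varepsilon M}.
\]
By \eqref{eq:trstar}, the negative powers in the series $\Tr^*H_{ji}$ have uniformly bounded coefficients. In both types, the power series $\Theta(c_{ji})$ has coefficients of absolute value at most $e^{\varepsilon M}$. Finally, $\Tr^*c_0$ has no negative powers. The lemma follows from \eqref{eq:trstar}.
\end{proof}

Let $\hat K$ be the completion of $K$, with valuation ring $\hat O$. The derivation extends by continuity. In type~I, fix $0<r<1$ and let $\OO$ be the ring of series $\sum_{j\ge0}c_j\tau^j$ over $\hat K$ with $|c_j|r^j\to0$. In type~II, put $r=1$ and $\OO=\hat O[[\tau]][1/\pi]$. In both cases $\OO$ is a principal ideal domain, stable under $\DD$, with the multiplicative Gauss norm $\|\sum c_j\tau^j\|=\max|c_j|r^j$.

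\begin{lemma}\label{lem:converge}
For every $F\in A$ we have $\Tr F\in\OO[1/\tau]$.
\end{lemma}

\begin{proof}
Let $F\in X_{M_0}$, and in type~I assume that $F\in\BB_{M_0}$. Such elements span $A$, so it suffices to treat them. Note that $FD^ma_1\in X_{M_0+m+1}$. Write
\[
\Theta(F(y))=\sum_\alpha c_\alpha(y)\tau^\alpha,\qquad \Theta(a_1(y))=\sum_\beta d_\beta(y)\tau^\beta .
\]
Here $\alpha\ge-M_0$, $\beta\ge-1$, and $d_{-1}(y)=b$ for all $y$.

Fix an integer $\gamma\ge0$, and put $s_\beta=\sum_yc_{\gamma-1-\beta}(y)d_\beta(y)$. Only the $\beta\in\frac1{\ell!}\Z$ with $-1\le\beta\le\gamma-1+M_0$ matter; let $n_\gamma=O(\gamma+1)$ be their number. The term $s_{-1}$ is $b$ times the coefficient of $\tau^\gamma$ in $\Tr^*F$. The coefficient of $\tau^{\gamma-1-m}$ in $\Tr^*(FD^ma_1)$ is
\[
\sum_\beta(\beta)_m\,s_\beta,\qquad(\beta)_m=\beta(\beta-1)\cdots(\beta-m+1).
\]
For $m\ge\gamma$, Lemma~\ref{lem:polar} bounds this coefficient.

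The polynomials $(\beta)_m$ with $\gamma\le m<\gamma+n_\gamma$ span all multiples of $(\beta)_\gamma$ of degree less than $\gamma+n_\gamma$. Since $(-1)_\gamma\ne0$, some rational combination of them equals $1$ at $-1$ and vanishes at the other relevant $\beta$. Nonzero rational numbers have absolute value one. Therefore
\[
|s_{-1}|\le C\exp\bigl(\varepsilon(M_0+\gamma+n_\gamma)\bigr).
\]

In type~I, $\varepsilon$ is arbitrary, so the coefficients of $\Tr^*F$ grow subexponentially. The operator $\Theta^{-1}$ preserves this property, which proves the assertion.

In type~II, the coefficients of $\Tr^*F$ are bounded independently of $F$. Apply this to all powers of $F$. By Newton's identities, the series $\Theta(F(y))$ are algebraic over the ring of Laurent series with bounded coefficients. Extend the Gauss norm to the field they generate. Their power sums are bounded, so $\sum_y(1-x\Theta(F(y)))^{-1}$ has no pole in $|x|<1$. Thus each $\Theta(F(y))$ has norm at most one, and $\Tr^*F\in O((\tau))$. Since $DO\subset O$, also $\Tr F\in O((\tau))$.
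\end{proof}

\subsection{Integrality}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We may now replace $K$ by $\hat K$; Lemma~\ref{lem:converge} persists by linearity. By Newton's identities, $\prod_yF(y)\in\OO[1/\tau]$ for $F\in A$. Taking $F=1/Q$ and $F=(c-w)/Q$ with $c\in K$, we see that $\prod_y(w-y)$ has coefficients in the fraction field $\mathcal F$ of $\OO$. Let
\[
G=\sum_{j\ge0}g_j(w)\tau^j\in\OO[w]
\]
be a primitive multiple of this polynomial. Since $\tau\nmid G$, we have $g_0\in K^*Q$. Thus $g_j/g_0\in A_1$, and $(g_j/g_0)(y)=O(\tau^{-1})$. The equation $G(y)=0$ now gives $(g_1/g_0)(y)=-\tau^{-1}+O(1)$. Hence
\begin{equation}\label{eq:hstar}
-g_1/g_0=h+\lambda,\qquad\lambda\in K.
\end{equation}

Let $\DD$ act on $L[[\tau]]$ as $D+\partial_\tau$. The polynomial $V\,\DD G\in\OO[w]$ vanishes at each of the distinct roots $y$ of $G$, because these are solutions. Gauss's lemma gives
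\begin{equation}\label{eq:darboux}
\DD G=cG,\qquad c=\sum_{j\ge0}c_j(w)\tau^j\in V^{-1}\OO[w].
\end{equation}

Extend the Gauss norm from $\mathcal F$ to the splitting field $\mathcal F'$ of $G$. Fix one root $y$, and pull the norm back to $L$ by $F\mapsto F(y)$. This serves only to put an absolute value on $L$; we continue to regard $G$ and $c$ as power series with coefficients in $L$. We claim that
\begin{equation}\label{eq:claim}
\|g_1/g_0\|\le1/r .
\end{equation}

\smallskip\noindent\emph{Type I.}
On $\mathcal F$ we have $\|\DD F\|\le\|F\|/r$. This inequality passes to $\mathcal F'$. Indeed, the residue characteristic is zero, so after completion the extension consists of an unramified step followed by a radical one. It has an orthogonal basis of monomials in a simple root of a polynomial with separable reduction and in radicals, and these satisfy the inequality.

Thus $\|DF\|\le\|F\|/r$ on $L$. For the Gauss norm of radius $r$ on series over $L$, equation \eqref{eq:darboux} gives $\|c\|\le1/r$. In particular $\|c_0\|\le1/r$. The constant term of \eqref{eq:darboux} reads $g_1/g_0=c_0-Dg_0/g_0$, which proves \eqref{eq:claim}.

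\smallskip\noindent\emph{Type II.}
By successive approximation, $K$ has a uniformizer $\sigma$ with $D\sigma=1$. The valuation ring of $\mathcal F$ is stable under $\DD$. So its completion is a ring of power series in $\sigma$ over a field of constants, with derivation $d/d\sigma$. Consequently $L$ embeds, as a valued differential field, in some $\kappa((\sigma^{1/\nu}))$ with derivation $d/d\sigma$.

Write $G=\sigma^\rho H(\sigma,\tau)$, where $H\in\kappa[[\sigma^{1/\nu},\tau]]$ and $H(0,\tau)\ne0$. Then
\[
(\partial_\sigma+\partial_\tau)H=\tilde cH,\qquad\tilde c=c-\rho/\sigma .
\]
The left side has order greater than $-1$ in $\sigma$, and hence so does $\tilde c$. The series $\eta(\sigma)=H(\sigma,\sigma)$ therefore satisfies $\eta'=\tilde c(\sigma,\sigma)\eta$, with a coefficient of order greater than $-1$. It follows that $\eta=0$ or $\eta(0)\ne0$.

Now $\sigma^\rho\eta$ is the element of $K[w]$ obtained from $G$ by setting $\tau=\sigma$. It is nonzero, because the prime $\tau-\sigma$ of $\OO$ does not divide the primitive polynomial $G$. So $H(0,0)\ne0$. This means that $\ord g_0=\rho\le\ord g_1$, and \eqref{eq:claim} follows.

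\smallskip
By \eqref{eq:hstar} and \eqref{eq:claim}, $\|h(y)+\lambda\|\le1/r$ for every $y$. The constant term of $\Tr(h+\lambda)$ is $\ell\lambda$, so $|\lambda|\le1/r$. Hence $\|\Tr h^j\|\le r^{-j}$. This finishes type~II. In type~I, let $r\to1$.
\end{proof}

\section{Descent to the small functions}\label{sec:descent}

We return to hypothesis (H). The next theorem extends Lemma~\ref{lem:yosida} to solutions that need not be admissible. It does not require the $u_i$ to satisfy any algebraic differential equation over $\C(z)$.

\begin{theorem}\label{thm:descent}
Let $R\in K(w)$ not be of Riccati type, and let $f$ be a meromorphic solution of \eqref{eq:main} that is transcendental over $K$. Then $f$ is a fractional linear transform, over some $k(u^{1/q})$, of a small function $f_1$. This function is transcendental over $k$ and solves a non-Riccati equation with coefficients in $k$.
\end{theorem}

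For the proof we assume \eqref{eq:normal}, with $U,V\in B[w]$, and identify $L=K(w)$ with $K(f)$. By Lemma~\ref{lem:yosida}, all elements of $L$ are moderate.

\subsection{Removing the fast exponentials}

\begin{lemma}\label{lem:entire}
For each $F\in A$ there is a nonzero $b\in B$ such that $bF$ is almost entire.
\end{lemma}

\begin{proof}
The functions $f^j/V(f)$ with $0\le j\le d$ generate $A$, so it suffices to treat them. Near a given point write $f=v_1/v_0$, with $v_0,v_1$ holomorphic and without common zeros. In homogeneous form the equation is
\[
U(v_0,v_1)=(v_1'v_0-v_1v_0')\,V(v_0,v_1).
\]
Let $b\ne0$ be the resultant of $U$ and $V$. For $i=0,1$, the product $b\,v_i^{2d+1}$ is a combination of $U(v_0,v_1)$ and $V(v_0,v_1)$ whose coefficients are fixed forms over $B$. So the order of a pole of $b/V(v_0,v_1)$ is at most the largest pole order among finitely many fixed elements of $B$. The same is then true of $bf^j/V(f)=b\,v_0^{d-j}v_1^j/V(v_0,v_1)$.
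\end{proof}

We may thus take the functions $a_1=bh,a_2,\dots,a_\ell$ of Section~\ref{sec:branch} almost entire, with $b\in k[u]$.

\begin{lemma}\label{lem:coeff}
The coefficients of every series $h(y)$ lie in $\bar k$.
\end{lemma}

\begin{proof}
The absolute values $|\cdot|_\xi$ are of type~I. By Lemma~\ref{lem:borel}, the $|\cdot|_P$ are of type~II. All elements of $X_M$ are almost entire. Put $C=\sum_i\mean{\log^+|a_i|}$. Proposition~\ref{prop:det} and \eqref{eq:ldl} give
\[
\sum_P\log\Delta_M(P)\le CM,\qquad\int\log\Delta_M(\xi)\,d\mu\le2C(\ell M+1).
\]
For the second inequality we used that the products in type~I have at most two factors.

So \eqref{eq:growth} holds for every $P$, and by Fatou's lemma it holds for $\mu$-almost every $\xi$. Proposition~\ref{prop:local} and Lemma~\ref{lem:constant} show that $\Tr h^j\in k((\tau))$ for all $j$. Hence $h(y)$ is algebraic over $k((\tau))$, and its coefficients lie in $\bar k$.
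\end{proof}

\begin{lemma}\label{lem:rational}
Let $k_1/k$ be a finitely generated extension over which the $u_i$ are algebraically independent. If $k_1(u)$ is a rational function field in one variable over $k(u)$, then $k_1$ is one over $k$.
\end{lemma}

\begin{proof}
The field $k$ is algebraically closed in $k_1(u)$. So $k_1$ is the function field of a smooth projective geometrically integral curve over $k$. This curve has genus zero and has a point over $k(u)$. Specializing $u$ to a general point of $k^n$ gives a point over $k$.
\end{proof}

Let $k_1=k(h,h',h'',\dots)\subset L$. By Lemma~\ref{lem:coeff}, the embedding $F\mapsto F(y)$ maps $k_1$ into the field of Puiseux series over $\bar k$. The $u_i$ are algebraically independent over that field, as one sees coefficient by coefficient. Since $K\subsetneq k_1(u)\subset K(f)$, L\"uroth's theorem and Lemma~\ref{lem:rational} give $k_1=k(h_1)$ for some $h_1$.

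\subsection{The new function is small}

\begin{lemma}\label{lem:hsmall}
The function $h_1$ is small.
\end{lemma}

\begin{proof}
Suppose that it is not. We have $h_1'\in k(h_1)$, so by Lemma~\ref{lem:yosida} this equation is of Riccati type. After a constant fractional linear change of $h_1$, we may assume that the denominator of $h\in k(h_1)$ is nonconstant. Let $Z\in k[h_1]$ be a monic irreducible factor of it. The ring $k[h_1]$ is stable under differentiation.

A zero of $Z$ on the $w$-line is a pole of $h$, so it lies in $\Sigma$. By \eqref{eq:h}, $h'/h$ has a pole there. Hence $Z$ does not divide $Z'$, and
\[
1/Z\in k[h_1]+k[h_1]\,Z'/Z .
\]
Where $|Z|\le1$, the function $h_1$ is bounded in terms of the coefficients of $Z$. With \eqref{eq:ldl}, this gives $m(r,1/Z)=o(T)$. The same relation gives $N(r,1/Z)=\overline N(r,1/Z)+o(T)$. Since $Z$ is not small,
\begin{equation}\label{eq:many}
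\overline N(r,1/Z)=T(r,Z)+o(T)\ne o(T).
\end{equation}

The numerator and denominator of $h$ are coprime, so also $1/Z\in k[h_1]+k[h_1]h$. Recall that $bh$ is almost entire. It follows that every zero of $Z$ is a zero of $b$, apart from a set with counting function $o(T)$.

Consider the polynomials in $h_1,u_1,\dots,u_n$ over $k$ of degree at most $M$ in each variable. They form a space of dimension $(M+1)^{n+1}$. Their derivatives of all orders have degree at most $M$ in each $u_i$. Modulo the ideal $(Z,b)$ of $k[h_1,u]$, these derivatives therefore lie in a space of dimension $O(M^{n-1})$. So there is a nonzero polynomial $\Phi$ in our space with
\[
\Phi^{(j)}\in(Z,b)\qquad(0\le j<c M^2),
\]
where $c>0$ does not depend on $M$.

As a function, $\Phi$ is not identically zero, because $h_1,u_1,\dots,u_n$ are algebraically independent over $k$. It vanishes to order at least $cM^2$ at the zeros of $Z$, apart from a set with counting function $o(T)$. Hence
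\[
cM^2\,\overline N(r,1/Z)\le T(r,\Phi)+o(T)\le M\Bigl(T(r,h_1)+\sum_iT(r,u_i)\Bigr)+o(T).
\]
For large $M$ this contradicts \eqref{eq:many}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
By Lemma~\ref{lem:hsmall}, hypothesis (H) holds with $k_1$ in place of $k$. The function $f$ is algebraic over $k_1(u)$, and $k_1\subset K(f)$. Proposition~\ref{prop:alg} therefore gives
\[
k(u^{1/q})(f)=k'(u^{1/q}),
\]
where $k'\subset\Sm$ is a finite extension of $k_1$, and hence a differential field. Lemma~\ref{lem:rational}, applied to $u^{1/q}$, gives $k'=k(f_1)$.

Now $f$ and $f_1$ generate the same rational function field over $k(u^{1/q})$, so they are related by a fractional linear transformation. Finally $f_1'\in k(f_1)$. This equation is not of Riccati type, because that of $f$ is not.
\end{proof}

\subsection{Induction on the generators}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
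We prove by induction on $m$ that a meromorphic function $f$ lies in some $K_q$ if it is algebraic over $K$ or solves a non-Riccati equation over $K$. Suppose first that all $g_i$ are constant, so that $K=\C(z)$. The assertion then follows from Malmquist's theorem and the rationality of single-valued algebraic functions.

Otherwise take $T(r)=\sum_iT(r,e^{g_i})$. The vectors $\alpha\in\Z^m$ for which $e^{\alpha\cdot g}$ is small form a proper subgroup with torsion-free quotient. A unimodular change of the $g_i$ does not alter the fields $K_q$. After such a change, the generators consist of small functions $v_1,\dots,v_{m-n}$ and of functions $u_1,\dots,u_n$, $n\ge1$, of which no nontrivial monomial is small.

The functions $u_i'/u_i$ are small by \eqref{eq:ldl}. So (H) holds over $\Sm$, and Lemma~\ref{lem:borel} gives
\[
K\cap\Sm=k,\qquad\text{where }k=\C(z,v_1,\dots,v_{m-n}).
\]
Thus $k$ is closed under differentiation and contains the $u_i'/u_i$. It is an exponential field with fewer generators, and (H) holds over $k$.

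If $f$ solved a non-Riccati equation and were transcendental over $K$, the function $f_1$ of Theorem~\ref{thm:descent} would contradict the induction hypothesis. So $f$ is algebraic over $K$. Proposition~\ref{prop:alg} gives $f\in k'(u^{1/q})$. By induction, $k'\subset\C(z,v^{1/q'})$ for some $q'$. Hence $f\in K_{qq'}$.
\end{proof}

\section{Sharpness: Liouvillian coefficients}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $z\ne0$. If $z^2$ or $z^3$ is an integer, then $z^6$ is an integer. All three factors $E(z^j)-1$ in \eqref{eq:a} have only simple zeros away from the origin. So $a$ has a pole at $z$ exactly when both $z^2$ and $z^3$ are integers, that is, when $z\in\Z$. At an integer $n\ne0$ the pole is simple, with residue
\[
\frac{2\pi i\cdot2\pi i\,6n^5}{n^2\cdot2\pi i\,2n\cdot2\pi i\,3n^2}=1 .
\]
At the origin, $a(z)\sim1/z$. Consequently $b=\exp\int a$ is entire, with simple zeros at the integers and no other zeros.

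The function $b/(E(z)-1)$ is thus entire and zero-free, so it equals $f^2$ for an entire function $f$. Logarithmic differentiation gives
\[
2\frac{f'}f=a-2\pi i-\frac{2\pi i}{E(z)-1}=a-2\pi i-2\pi i\,\frac{f^2}b ,
\]
which is \eqref{eq:abel}.

Put $K^0=\C(z,E(z^2),E(z^3),E(z^6))$. By Borel's theorem on exponentials, $E(z)$ is transcendental over $K^0$. Suppose that $f$ is algebraic over $K^0(b)$. Then so is $E(z)=1+b/f^2$. It follows that $b$ is algebraic over $K^0(E(z))$, and therefore has finite order. Since its zeros are the integers, $T(r,a)=T(r,b'/b)=O(r)$. But \eqref{eq:a} shows that $a$ has order six, a contradiction.
\end{proof}

\begin{remark}
The field $K^0(b)$ fails to be exponential only because $b$ has zeros, and $b$ has very few: $N(r,1/b)=O(r)$, while $b$ has infinite order. They are enough to deny $b$ the meromorphic roots used in Proposition~\ref{prop:alg}.
\end{remark}

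\begin{remark}
The functions $z,E(z^2),E(z^3),E(z^6),b,f$ are algebraically independent. They form a Zariski-dense entire trajectory of a rational vector field on $\C^6$. The neighbouring solutions $(b/(cE(z)-1))^{1/2}$ of \eqref{eq:abel} have algebraic branch points that move with $c$. So in higher dimension one dense entire trajectory does not exclude movable algebraic branch points.
\end{remark}

\section{The poles of the Gamma function}\label{sec:gamma}

The integers $n\ge1$ are those for which $2^{n-1}$ is an integer, and the integers $n\le0$ are those for which $2^{-n}$ is. The two conditions are incompatible because the product of these numbers is $1/2$. We turn this observation into an entire function.

\begin{lemma}\label{lem:step}
There is an entire function $H\in\mathscr E$ with $H(n)=1$ for all integers $n\le0$ and $H(n)=0$ for all integers $n\ge1$.
\end{lemma}

\begin{proof}
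The polynomial $\theta(t)=t(t-1)/2$ maps $\Z$ to $\Z$, so
\[
Y(t)=\frac{E(\theta(t))-1}{E(t)-1}
\]
is entire. Put $x=2^{z-1}$ and $y=2^{-z}$, and define
\[
H(z)=-\tfrac12\,(E(x)-1)\bigl(Y(x)+Y(x+y)\bigr).
\]
If $z$ is a positive integer, then $x\in\Z$, and $H(z)=0$.

If $z$ is a nonpositive integer, then $y\in\Z$, and $E(x+y)=E(x)$. Moreover,
\[
\theta(x+y)=\theta(x)+\theta(y)+xy\equiv\theta(x)+\tfrac12\pmod\Z .
\]
Hence $-2H(z)=(E(\theta(x))-1)+(-E(\theta(x))-1)=-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bank}]
The functions $\Gamma'/\Gamma$ and $-\pi H(z)\cot\pi z$ have the same poles, namely simple poles of residue $-1$ at $0,-1,-2,\dots$. So there is an entire function $\varphi$ with
\[
\varphi'=-\pi H(z)\cot\pi z-\Gamma'/\Gamma .
\]
The function $F=\Gamma e^\varphi$ satisfies $F'/F=-\pi H(z)\cot\pi z\in\mathscr E$. This quotient lies in some exponential field $K$. Then $K(F)$ is a differential field of finite transcendence degree over $\C$. Hence $F,F',F'',\dots$ are algebraically dependent over $\C$.
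\end{proof}

\end{document}
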